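# A short proof of the degrees-of-freedom formula for the generalized lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tibshirani and Taylor proved that the generalized lasso fit has $\mathbb E[\operatorname{nullity}(D_{-\mathcal B})]$ degrees of freedom, where $\mathcal B$ is the boundary set of any dual solution. Existing proofs show that a face of a polyhedron, or an active or boundary set, persists under small perturbations of almost every response. We show that this step can be omitted. One identity, used twice, shows that the fit is continuous and always agrees with one of finitely many affine maps. A continuous function can pass from one such map to another only where the two agree, and that happens on a null set. The proof also covers arbitrary design matrices and the active-set form of the formula.

## 1. The theorem

Fix $X\in\mathbb R^{n\times p}$, $D\in\mathbb R^{m\times p}$ and $\lambda\ge0$. For $y\in\mathbb R^n$, the generalized lasso is

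$$
\min_{\beta\in\mathbb R^p}\ \tfrac12\|y-X\beta\|^2+\lambda\|D\beta\|_1. \tag{P}
$$

Its dual, in the form used in [1], is

$$
\min_{u\in\mathbb R^m}\ \tfrac12(X^Ty-D^Tu)^T(X^TX)^+(X^Ty-D^Tu)
\quad\text{subject to}\quad \|u\|_\infty\le\lambda,\ \ D^Tu\in\operatorname{row}(X). \tag{D}
$$

The *active set* of a primal solution $\beta$ and the *boundary set* of a dual solution $u$ are

$$
\mathcal A(\beta)=\{i:(D\beta)_i\ne0\},\qquad \mathcal B(u)=\{i:|u_i|=\lambda\}.
$$

Neither solution need be unique. The *fit* $g(y)=X\beta$ is unique, as Step 1 below shows. For $Y\sim N(\mu,\sigma^2I)$ with $\sigma>0$, its degrees of freedom are

$$
\operatorname{df}(g)=\sigma^{-2}\sum_{i=1}^n\operatorname{Cov}(g_i(Y),Y_i).
$$

For $S\subseteq\{1,\dots,m\}$, let $D_{-S}$ be $D$ with the rows in $S$ deleted. If no rows remain, its null space is $\mathbb R^p$. Put

$$
L_S=X\big(\operatorname{null}(D_{-S})\big),
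$$

and let $P_S$ be the orthogonal projection onto $L_S$.

Call $(\beta,u,S)$ a *triple at $y$* if $\beta$ solves (P), $u$ solves (D), and $\mathcal A(\beta)\subseteq S\subseteq\mathcal B(u)$. By Section 3, $\mathcal A(\beta)\subseteq\mathcal B(u)$ always holds. So $S$ may be the boundary set of any dual solution, or the active set of any primal solution.

**Theorem.** *Let $X$, $D$ and $\lambda\ge0$ be arbitrary.*

**(a)** *There is a finite union $N$ of proper affine subspaces of $\mathbb R^n$ such that, for every $y\notin N$ and every triple $(\beta,u,S)$ at $y$,*

$$
g(z)=g(y)+P_S(z-y)\quad\text{for all } z \text{ near } y.
$$

*In particular, $L_S$ is the same for all triples at $y$.*

**(b)** *However a triple is chosen at each $y$,*

$$
\operatorname{df}(g)=\mathbb E\big[\dim L_{S(Y)}\big].
$$

Suppose $\operatorname{rank}X=p$, and take $S=\mathcal B$. Since $X$ is injective, (b) reads

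$$
\operatorname{df}(X\hat\beta_\lambda)=\mathbb E\big[\operatorname{nullity}(D_{-\mathcal B(Y)})\big],
$$

and (a) shows that, for almost every $y$, the space $\operatorname{null}(D_{-\mathcal B})$ does not depend on the dual solution. This is the main theorem of [1], its Theorem 2, together with the invariance note attached to it. Theorem 1 of [1] is the case $X=I$. The path algorithm of [1] plays no role here.

## 2. Earlier proofs, and what is new

For the lasso ($D=I$) with full column rank, the formula is due to Zou, Hastie and Tibshirani [3]. General lasso designs are treated in [2] and [4]. For general $D$, I know of the following proofs.

- **Tibshirani and Taylor (2011)** [1] write the fit, for $X=I$, as the residual of a projection onto a polytope. Their Lemma 3, proved in a supplement, shows that this projection is locally affine almost everywhere, and identifies the affine space from any dual solution. A pseudoinverse change of variables transfers the result to $\operatorname{rank}X=p$.

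- **Tibshirani and Taylor (2012)** [2, Theorem 3] give the strongest previous statement: arbitrary $X$, and any boundary set or active set. They represent the fit through a polyhedral projection. They then show that, outside an exceptional set, a solution and its subgradient extend to nearby responses with the same sets and signs (Lemma 9). From this they deduce invariance of $L_S$ (Lemma 10), which is also a key input to the uniqueness theory in [5].

- **Vaiter, Deledalle, Peyré, Dossal and Fadili** [6] obtain the active-set formula for a suitably chosen solution, assuming $\operatorname{null}X\cap\operatorname{null}D=\{0\}$. They define a "transition space", prove that it is null, and verify that an affine candidate remains optimal near every point outside it.

- The active-set formula also follows from the general theories of partly smooth regularizers [7] and of linearly constrained quadratic programs [8].

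The divergence of a polyhedral projection is computed in [9, 10]. Schmelzer and Hastie [11] recently treated the linearly constrained lasso by differentiating its optimality system.

**What is new is the proof.** The formula and the invariance statement are known from [1, 2]. The proof below never shows that a face, a sign pattern or an index set is locally constant. It never constructs a solution at a nearby response or checks that one is feasible. That work is replaced by the few sentences of Step 3. The proof also needs no polyhedral geometry, no change of variables, no separate invariance argument and no form of Rademacher's theorem.

The individual ingredients are familiar. Step 1 is the usual monotonicity argument for proximal maps [12]. The affine formula of Step 2 appears in [1, 2], written with pseudoinverses. Step 3 is an elementary fact about continuous selections of finitely many maps, a standard viewpoint in nonsmooth analysis [13]. Step 4 is Stein's integration by parts [14]. To my knowledge, it has not been observed that these four facts alone prove the theorem. All four are proved below.

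## 3. The optimality conditions

We start from the textbook Karush–Kuhn–Tucker conditions. *Problems (P) and (D) have solutions, and every primal solution $\beta$ and every dual solution $u$ satisfy*

$$
X^T(y-X\beta)=D^Tu,\qquad |u_i|\le\lambda,\qquad u_i(D\beta)_i=\lambda|(D\beta)_i|\quad(1\le i\le m). \tag{1}
$$

In particular, $\mathcal A(\beta)\subseteq\mathcal B(u)$.

For completeness, here is the routine verification. The function $(v,w)\mapsto\frac12\|y-v\|^2+\|w\|_1$ is continuous and coercive, so it attains its minimum on the subspace $\{(Xb,\lambda Db):b\in\mathbb R^p\}$. Thus (P) has a solution.

Let $\beta$ be any solution. For finite convex functions $f$ and $h$, one has $\partial(f+h\circ D)(\beta)=\partial f(\beta)+D^T\partial h(D\beta)$ [15, Theorems 23.8 and 23.9]. Since zero is a subgradient of the objective at $\beta$, some $u$ satisfies (1).

This $u$ is feasible for (D), with objective value $\frac12\|X\beta\|^2$. For any feasible $u'$, write $X^Ty-D^Tu'=X^TXb$. Its objective value is $\frac12\|Xb\|^2$. Since $X^TX(b-\beta)=D^T(u-u')$,

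$$
\tfrac12\|Xb\|^2-\tfrac12\|X\beta\|^2
=\tfrac12\|X(b-\beta)\|^2+\sum_i\big(\lambda|(D\beta)_i|-u'_i(D\beta)_i\big).
$$

Every term on the right is nonnegative, so $u$ solves (D). If $u'$ also solves (D), then every term vanishes, so $(\beta,u')$ satisfies (1).

## 4. Proof of the theorem

Take triples $(\beta,u,S)$ at $y$ and $(\beta',u',S')$ at $y'$. Write $\Delta y=y'-y$, $\Delta\beta=\beta'-\beta$ and $\Delta u=u'-u$. Subtracting the two copies of the first equation in (1) gives

$$
\langle\Delta y-X\Delta\beta,\;Xb\rangle=\langle\Delta u,\;Db\rangle\qquad\text{for all } b\in\mathbb R^p. \tag{2}
$$

**Step 1: the fit is continuous.** By (1),

$$
\langle u,D\beta\rangle=\lambda\|D\beta\|_1\ge\langle u',D\beta\rangle,
$$

and likewise $\langle u',D\beta'\rangle\ge\langle u,D\beta'\rangle$. Adding gives $\langle\Delta u,D\Delta\beta\rangle\ge0$. So (2) with $b=\Delta\beta$ gives $\|X\Delta\beta\|^2\le\langle\Delta y,X\Delta\beta\rangle$, and therefore $\|X\Delta\beta\|\le\|\Delta y\|$. Hence $g$ is well defined and 1-Lipschitz.

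**Step 2: there are finitely many affine formulas.** To each triple $(\beta,u,S)$ at $y$, attach the affine map

$$
F(z)=g(y)+P_S(z-y),\qquad z\in\mathbb R^n.
$$

We claim that $F$ depends only on the label $(S,u_S)$, where $u_S=(u_i)_{i\in S}$.

Suppose our two triples have the same label. For $b\in\operatorname{null}(D_{-S})$, the right side of (2) is zero, because $\Delta u$ vanishes on $S$ and $Db$ vanishes off $S$. So $\Delta y-X\Delta\beta$ is orthogonal to $L_S$. Also $X\Delta\beta\in L_S$, because $D\beta$ and $D\beta'$ vanish off $S$. Hence

$$
g(y')-g(y)=X\Delta\beta=P_S(y'-y),
$$

which says that the two attached maps are equal.

Since $u_i=\pm\lambda$ on $S$, there are at most $3^m$ labels. So the maps attached to all triples, at all points, form a finite set $\mathcal F$. At every point, $g$ agrees with some member of $\mathcal F$.

**Step 3: the formula can change only where two formulas agree.** Put

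$$
N=\bigcup_{F,G\in\mathcal F,\ F\ne G}\{z:F(z)=G(z)\}.
$$

Here $F\neq G$ means distinct as maps, so each set in this finite union is empty or a proper affine subspace.

Let $y\notin N$, and let $F$ be attached to any triple $(\beta,u,S)$ at $y$. Then $F(y)=g(y)$, so $G(y)\ne g(y)$ for every other $G\in\mathcal F$. By continuity, these finitely many maps $G$ all differ from $g$ at every point of some neighbourhood of $y$. But at each point some member of $\mathcal F$ agrees with $g$. So $g=F$ on that neighbourhood.

Thus $P_S$ is the Jacobian of $g$ at $y$, whichever triple was chosen, and $L_S$ is its range. This proves (a).

**Step 4: integrate by parts.** Fix $i$. A line either lies in a given affine subspace or meets it at most once. Since $N$ is null, Fubini's theorem shows that almost every line parallel to the $i$th axis meets $N$ in a finite set. On such a line, $g_i$ is a continuous function $h(t)$ of the $i$th coordinate, with finitely many affine pieces.

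The $N(\mu_i,\sigma^2)$ density $\varphi$ satisfies $(t-\mu_i)\varphi=-\sigma^2\varphi'$. Integration by parts gives

$$
\int(t-\mu_i)\,h\,\varphi\,dt=\sigma^2\int h'\,\varphi\,dt,
$$

as the boundary terms cancel at the breakpoints and vanish at $\pm\infty$. Now average over the other coordinates, which is legitimate because $g$ is Lipschitz, and sum over $i$. By (a),

$$
\operatorname{df}(g)=\mathbb E\sum_{i=1}^n\partial_ig_i(Y)=\mathbb E\big[\operatorname{tr}P_{S(Y)}\big]=\mathbb E\big[\dim L_{S(Y)}\big].
$$

The choice of triples need not be measurable, since $\dim L_{S(y)}$ equals the divergence of $g$ off the null set $N$. This proves (b). ∎

## 5. Remarks

**Why "any dual solution" needs an argument.** It would not suffice to compute the Jacobian wherever $g$ is differentiable. Take $n=p=1$, $X=1$, $D=(1,1)^T$ and $\lambda=1$. Then $g$ is soft-thresholding at level $2$, so it vanishes near $y=0$. Yet $u=(1,-1)$ is a dual solution at $0$, and its boundary set $\{1,2\}$ gives nullity $1$.

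Step 3 excludes such points automatically. Here $\mathcal F$ consists of the maps $0$, $z-2$, $z+2$ and $z$. So $N=\{-2,0,2\}$, which consists of the two kinks and the one point with this misleading dual solution.

**Lemma 3 of [1] is a consequence.** Let $X=I$, $y\notin N$ and $S=\mathcal B(u)$. Then $y=\beta+D^Tu$ and $P_S\beta=\beta$. So (a) gives, for $z$ near $y$,

$$
z-g(z)=D^Tu+(I-P_S)(z-D^Tu).
$$

This is the projection onto the affine space

$$
D^Tu+\operatorname{row}(D_{-\mathcal B})=\lambda D_{\mathcal B}^T\operatorname{sign}(u_{\mathcal B})+\operatorname{row}(D_{-\mathcal B}),
$$

where $D_{\mathcal B}$ consists of the rows of $D$ in $\mathcal B$. That space equals $y-g(y)+L_S^\perp$, so it does not depend on $u$.

**The corollaries of [1].** Let $\operatorname{rank}X=p$ and take $S=\mathcal A(\beta)$. For the fused lasso on a graph, a fused group is a maximal connected set of nodes on which $\beta$ is constant. The space $\operatorname{null}(D_{-\mathcal A})$ consists of the vectors that are constant on each fused group. So the degrees of freedom equal the expected number of fused groups. For the sparse fused lasso, with both penalty weights positive, these vectors must also vanish wherever $\beta$ does. This gives the expected number of nonzero fused groups.
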